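\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0mm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{singlequestion}{Question}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\rc}{\mathrm{RC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{Global Rado's Conjecture and the Continuum Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
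\maketitle

\begin{abstract}
Eskew and Mohammadpour showed, from a proper class of supercompact cardinals, that Rado's Conjecture can hold at all regular uncountable cardinals. We show from the same hypothesis that it can do so while the continuum function on the regular cardinals is any prescribed Easton function $F$ with $F(\omega)\leq\omega_2$. By a theorem of Todor\v{c}evi\'c, this restriction on $F$ is necessary.
\end{abstract}

\section{Introduction}

\emph{Rado's Conjecture} ($\rc$) is a reflection principle which, like the strong forcing axioms, has a marked effect on cardinal arithmetic. In this paper we determine the effect of assuming it at all regular cardinals at once. We use Todor\v{c}evi\'c's formulation in terms of trees, indexed as in \cite{EM}.

\begin{definition}[Todor\v{c}evi\'c \cite{Tod85}]
A tree $T$ of regular uncountable height $\lambda$ is \emph{special} if there is a map which sends each non-minimal node to one of its predecessors, and each of whose fibres is a union of fewer than $\lambda$ antichains.
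\end{definition}

For $\lambda=\rho^+$, this is equivalent to $T$ being a union of $\rho$ antichains \cite{Tod85}.

\begin{definition}[Generalized Rado's Conjecture \cite{Tod83}]
For a regular uncountable $\lambda$, $\rc(\lambda)$ asserts that each non-special tree of height $\lambda$ contains a non-special subtree whose size and height are $\lambda$. Thus $\rc$ is $\rc(\omega_1)$.
\end{definition}

\begin{theorem}[Todor\v{c}evi\'c \cite{Tod93}]\label{thm:tod}
$\rc$ implies $2^\omega\leq\omega_2$ and the Singular Cardinal Hypothesis.
\end{theorem}

Both values of $2^\omega$ occur. The L\'evy collapse gives $\rc$ with CH \cite{Tod83}, while Mitchell's forcing \cite{Tod93,Zhang} and Honzik's randomized version of it \cite{Honzik} give $\rc$ with $2^\omega=2^{\omega_1}=\omega_2$. Todor\v{c}evi\'c's problem of obtaining the principle at all cardinals simultaneously was solved recently.

\begin{theorem}[Eskew--Mohammadpour \cite{EM}]\label{thm:em}
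If there is a proper class of supercompact cardinals, then some class forcing extension satisfies $\rc(\lambda)$ for all regular uncountable $\lambda$.
\end{theorem}

Their model satisfies GCH, and they remark that its first collapse can be replaced by Mitchell's forcing. This leaves the following question.

\begin{singlequestion}
Which continuum functions are compatible with $\rc(\lambda)$ holding for all $\lambda$? In particular, does $\rc(\nu^+)$ imply $2^\nu\leq\nu^{++}$ for regular $\nu$, as it does for $\nu=\omega$?
\end{singlequestion}

We answer it completely. An \emph{Easton function} is a definable, non-decreasing class function $F$ from the regular cardinals to the cardinals such that $\cf F(\nu)>\nu$ for all $\nu$.

\begin{mainthm}
Assume that there is a proper class of supercompact cardinals, and let $n\in\{1,2\}$. There is a class forcing extension $W$, satisfying $2^\omega=\omega_n$ and GCH at all uncountable cardinals, with the following property. For every Easton function $F$ of $W$ with $F(\omega)=\omega_n$, there is a cofinality-preserving class forcing extension of $W$ in which
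\begin{enumerate}
\item $2^\nu=F(\nu)$ for every regular $\nu$, and
\item $\rc(\lambda)$ holds for every regular uncountable $\lambda$.
\end{enumerate}
\end{mainthm}

By Theorem~\ref{thm:tod}, no other function can occur, and the powers of singular cardinals are determined by $F$. Theorem~\ref{thm:em} is the case $F(\nu)=\nu^+$, and our large cardinal hypothesis is the same as there. At the other extreme, $2^{\omega_1}$ can be arbitrarily large, with or without CH. One can also have $2^\nu=\nu^{++}$ for every regular $\nu$.

The preparatory iteration and the outline of the lifting argument follow \cite{EM}. That argument rests on Todor\v{c}evi\'c's lemma that $\lambda$-closed forcing does not specialize trees of height $\lambda$. Once subsets of smaller cardinals have been added, the relevant forcing is no longer closed, and we need a new preservation theorem. A second difficulty arises when $n=2$: then $\Add(\omega_1,1)$ collapses $\omega_2$, so a different forcing is needed to enlarge $2^{\omega_1}$.

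Section~\ref{sec:basics} collects facts on forcing and trees, and Section~\ref{sec:ground} describes $W$. Section~\ref{sec:S} introduces the forcing at $\omega_1$; it is not needed for $n=1$. The preservation theorem is proved in Section~\ref{sec:pres}, and the Main Theorem in Section~\ref{sec:main}.

\section{Basics}\label{sec:basics}

For Easton products, iterations and the lifting of embeddings, see \cite{Jech,Cummings}. Stronger conditions are smaller, and $\sim$ denotes forcing equivalence. The terms ``$\lambda$-closed'' and ``$\lambda$-directed closed'' refer to sets of fewer than $\lambda$ conditions. We use McAloon's Lemma in the following form: if $\mbb Q$ is $\lambda$-closed and $|\mbb Q|\leq\theta=\theta^{<\lambda}$, then $\mbb Q\times\Col(\lambda,\theta)\sim\Col(\lambda,\theta)$.

When we write $N\prec H_\chi$, the cardinal $\chi$ is large and regular, $H_\chi$ is expanded by a well-ordering and by predicates for the inner models under discussion, and $N$ contains the relevant parameters. Such an $N$ is \emph{internally club} if $|N|=\omega_1\subseteq N$ and club many countable subsets of $N$ belong to $N$.

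\begin{definition}[Shelah {\cite[Chapter IX, \S2]{Shelah}}]
A forcing $\mbb Q$ is \emph{strongly proper} if the following holds for club many countable $Y\subseteq\mbb Q$. Whenever $x\in Y$ and $E_k$ $(k<\omega)$ are dense subsets of $Y$, there is $q\leq x$ in $\mbb Q$ below which each $E_k$ is predense.
\end{definition}

This is weaker than Mitchell's notion of the same name. Cohen forcing and $\omega_1$-closed forcings are strongly proper, and strongly proper forcings are proper. A strongly proper forcing remains so in any outer model with the same countable sequences, since a club contains all closure points of some function.

\begin{fact}[Shelah {\cite[Chapter IX, \S2]{Shelah}}]\label{fact:it}
A countable support iteration of strongly proper forcings is strongly proper.
\end{fact}

Clauses (1) and (2) of the next lemma are the elementary submodel form of Todor\v{c}evi\'c's pressing down argument for trees; compare \cite{Brodsky}.

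\begin{lemma}\label{lem:node}
Let $T$ be a non-special tree of height $\lambda$. There are a node $t$ of limit height $\delta$ and a model $N\prec H_\chi$, containing any prescribed parameter, such that:
\begin{enumerate}
\item $N\cap\lambda=\delta$, $|N|=|\delta|$, every $s<_Tt$ is in $N$, and $N$ is the union of an increasing $\delta$-sequence all of whose proper initial segments are in $N$;
\item whenever $t\in B\in N$, some $s<_Tt$ belongs to $B$;
\item $\cf\delta=\cf|\delta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on $s\in T$, choose $N_s\prec H_\chi$ of size less than $\lambda$, with $N_s\cap\lambda\in\lambda$, containing the parameters, $s$, and $\langle N_u:u<_Ts\rangle$. Call a non-minimal node $t$ \emph{reflecting} if (2) holds for $N=\bigcup_{s<_Tt}N_s$. The height $\delta$ of such a node is a subset of $N$, but by (2) it is not an element of $N$. Clause (1) follows.

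If a non-minimal $t$ is not reflecting, choose $r(t)<_Tt$ such that $t$ is a minimal element of some $B\in N_{r(t)}$. Each fibre of $r$ is a union of fewer than $\lambda$ antichains, so reflecting nodes exist. If $\lambda$ is a limit cardinal, their heights are cardinals and (3) is trivial.

Now let $\lambda=\rho^+$ and $\tau=\cf\rho$. Suppose that no reflecting node has height of cofinality $\tau$. Call a subset of $T$ \emph{small} if it is a union of $\rho$ antichains. If $Z$ is small, as witnessed by a colouring $d:Z\to\rho$, then so are the following sets.
\begin{enumerate}[label=(\alph*)]
\item The immediate successors of the nodes in $Z$.
\item The nodes $s$ whose height has cofinality $\tau$ and for which $r(s)\leq_Tu<_Ts$ for some $u\in Z$. Colour $s$ by $d(u)$, the position of $r(s)$ in a fixed $\rho$-enumeration of $\{v:v\leq_Tu\}$, and the index of an antichain containing $s$ in its fibre.
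\item The limits $s$ of nodes in $Z$ such that the height of $s$ has cofinality different from $\tau$. For some $\xi<\rho$, the set $\{u\in Z:u<_Ts,\ d(u)<\xi\}$ is cofinal below $s$. Colour $s$ by $\xi$ and the order type of this set, which is less than $\rho$.
\end{enumerate}
Let $Z_0$ be the set of minimal nodes. Obtain $Z_{i+1}$ by adding these three sets to $Z_i$, and take unions at limits. Then $Z_{i+1}$ contains all limits of nodes in $Z_i$.

Since $Z_\tau$ is small, there is $t\notin Z_\tau$. For $i<\tau$, let $v_i\leq_Tt$ be the supremum of the nodes of $Z_i$ below $t$. Then $v_i\in Z_{i+1}$ and $v_i<_Tv_{i+2}$. So the height of $v=\sup_{i<\tau}v_i\leq_Tt$ has cofinality $\tau$, and $r(v)\leq_Tv_i$ for some $i$. But then $v\in Z_{i+2}$ by (b), which is impossible.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $t,\delta,N$ be as in Lemma~\ref{lem:node}, let $\mbb Q\in N$, and let $\dot c\in N$ be a $\mbb Q$-name for a map $T\to\lambda$ that is injective on chains. For each $\xi<\delta$, the conditions in $N$ forcing $\dot c(t)\neq\xi$ are dense in $N\cap\mbb Q$. Consequently, strongly proper forcings do not specialize non-special trees of height $\omega_1$.
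\end{lemma}

\begin{proof}
Given $x\in N\cap\mbb Q$, let $B$ be the set of nodes $s$ such that some extension of $x$ forces $\dot c(s)=\xi$. If $t\notin B$, then $x$ is as required. Otherwise some $s<_Tt$ is in $B$, and any witness to this in $N$ is as required.

If $\lambda=\omega_1$, $\dot c$ is forced to map into $\omega$, and $\mbb Q$ is strongly proper, we get a condition forcing $\dot c(t)\neq k$ for all $k<\omega$. This is absurd.
\end{proof}

\section{The ground model}\label{sec:ground}

Let $V_0$ have a proper class of supercompact cardinals. Let $\iota$ be its least inaccessible, and let $V$ be its extension by $\Col(\omega,{<}\iota)$. Let $\kappa_\alpha$ be the least supercompact above $\sup_{\beta<\alpha}\kappa_\beta$. We write $\cont$ for the intended value $\omega_n$ of the continuum.

Over $V$, define an Easton support iteration $\langle\mbb P_\alpha,\dot{\mbb Q}_\alpha\rangle$ with $\mbb Q_\alpha=\Col(\lambda_\alpha,{<}\kappa_\alpha)$. Here $\lambda_\alpha$ is the least regular uncountable cardinal of $V^{\mbb P_\alpha}$ that is at least $\sup_{\beta<\alpha}\kappa_\beta$.

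There is one exception. If $\cont=\omega_2$, then $\mbb Q_0$ is a countable support iteration of length $\kappa_0$, guided by a Laver function $f$. At stage $\delta$ it forces with $\Col(\omega_1,\theta)\times Y$ if $f(\delta)=(\theta,\dot Y)$, where $\delta+\omega\leq\theta<\kappa_0$ and $\dot Y$ names a strongly proper poset. Otherwise it forces with $\Col(\omega_1,\delta+\omega)\times\Add(\omega,1)$. For $\delta\leq\kappa_0$, let $W_\delta$ be the extension of $V$ by the first $\delta$ stages of $\mbb Q_0$.

Let $W$ be the extension by the whole class iteration, and let $G_\alpha$ be the generic for $\mbb P_\alpha$. As usual, $\mbb P_{\alpha+1}$ is $\kappa_\alpha$-c.c.\ and forces the rest of the iteration to be $\kappa_\alpha$-directed closed. The regular uncountable cardinals of $W$ are the $\lambda_\alpha$, and $\lambda_\alpha^+=\kappa_\alpha$. Moreover, $2^\omega=\cont$ and GCH holds at all uncountable cardinals. So the following hold in $W$.
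\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\rho^{<\cf\rho}=\rho$ for every cardinal $\rho\geq\cont$.
\item\label{W2} For regular $\nu$, each set of ordinals of size $\nu$ is contained in a set of size $\nu$ that belongs to $V_0$.
\end{enumerate}
For \ref{W2} use the chain conditions, and for $\nu=\omega$ also properness over $V$.

The purpose of collapsing $\iota$ is the next lemma. It is a variation on Silver's branch lemma and on the approximation property of \cite{Hamkins}.

\begin{lemma}\label{lem:approx}
Let $Z$ be a set of ordinals in a strongly proper extension of $V$. Suppose that each countable subset of $Z$ is contained in some $b\in V_0$ with $b\subseteq Z$. Then $Z\in V$.
\end{lemma}

\begin{proof}
Work in $V$, below a condition forcing that $\dot Z$ is a counterexample. Let $N\prec H_\chi$ be countable and let $y=N\cap\mathrm{Ord}$. Then $y$ is covered by a set of size less than $\iota$ in $V_0$, so $\mcl A=\{b\cap y:b\in V_0\}$ is countable. It is forced that $\dot Z\cap y\in\mcl A$.

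However, no condition decides $\dot Z$. By elementarity, for each $a\in\mcl A$ the conditions in $N$ forcing $\dot Z\cap y\neq a$ are dense among the conditions in $N$. This contradicts strong properness.
\end{proof}

\begin{lemma}\label{lem:W}
Suppose $\cont=\omega_2$. The following hold in $W_{\kappa_0}$.
\begin{enumerate}
\item For each nonzero $\delta<\kappa_0$ there is a surjection $\omega_1\to\delta$ whose proper initial segments are in $W_\delta$.
\item Every comeagre set of reals contains a real from $V$.
\item For every strongly proper poset of size $\omega_1$ and any $\omega_1$ dense subsets of it, there is a filter meeting them all.
\item Suppose $N\prec H_\chi$, $|N|=\omega_1\subseteq N$, and each countable subset of $N$ is contained in a countable element of $N$. Let $\delta=N\cap\omega_2$. Then a countable set $a\subseteq N\cap V$ is in $N$ if and only if it is in $W_\delta$.
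\end{enumerate}
Clauses (1), (2) and (4) also hold in extensions that preserve $\omega_2$ and add no countable sequences. Clause (3) also holds in $\omega_2$-closed extensions.
\end{lemma}

\begin{proof}
(1) is provided by the collapse at stage $\delta$.

For (2), take in $V$ a countable $N\prec H_\chi$ containing a given condition and names $\dot O_k$ for dense open sets. Let $r\in V$ be Cohen over $N$. The conditions in $N$ forcing $r\in\dot O_k$ are dense in $N\cap\mbb Q_0$, and $\mbb Q_0$ is strongly proper by Fact~\ref{fact:it}.

Clause (3) is the usual Laver function argument. Take the poset $Y$ to live on $\omega_1$, and choose a supercompactness embedding $j$ such that $j(\mbb Q_0)$ forces with $Y$ at stage $\kappa_0$. Then lift $j$ and apply elementarity.

For (4), recall that a countable support iteration of proper forcings adds no new countable subsets of $V$ at a limit stage of uncountable cofinality. So if $a\in N$, then $a\in W_\beta$ for some $\beta<\kappa_0$, and we may take $\beta\in N$. Conversely, let $a\in W_\delta$. Since $\cf\delta=\omega_1$, we have $a\in W_\beta$ for some $\beta<\delta$. Also $a\subseteq b$ for some countable $b\in N\cap V$. The set $\mcl P(b)\cap W_\beta$ is in $N$ and has size at most $\omega_1$, so $a\in N$.
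\end{proof}

\section{Adding subsets of \texorpdfstring{$\omega_1$}{omega1} when CH fails}\label{sec:S}

Throughout this section $\cont=\omega_2$ and $\kappa=\kappa_0$. We work in $W_\kappa$ or in an $\omega_2$-closed extension of it. We add subsets of $\omega_1$ by countable conditions, and protect $\omega_2$ by promising that certain parts of all future conditions will lie in a given $W_\delta$. The promises play the role of the models in the side condition forcings of Mitchell \cite{Mitchell} and Neeman \cite{Neeman}.

A \emph{promise} is a pair $(y,\delta)$, where $y\in V$ is a set of fewer than $\kappa$ ordinals and $\delta<\kappa$. We call $\delta$ its \emph{level}. A set of promises \emph{generates} $(y,\delta)$ if it has finitely many members $(y_i,\delta_i)$ with $y\subseteq\bigcup_iy_i$ and all $\delta_i\leq\delta$.

Let $X\in V$ be a set of ordinals. A \emph{pattern} on $X$ is a pair $x=(p,\mcl Y)$, where $p$ is a countable partial function from $X\times\omega_1$ to $2$, and $\mcl Y$ consists of all promises generated by some countable set of promises $(y,\delta)$ with $y\subseteq X$. Thus a pattern is coded by a countable subset of $V$. Patterns are ordered by reverse inclusion in both coordinates. Countably many patterns whose first coordinates are compatible have a greatest lower bound, denoted by $\wedge$. We identify a promise with the pattern that it generates, with $p=\emptyset$.

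For $z\in V$ and $\delta\leq\kappa$, let $x\res(z,\delta)$ consist of $p\res(z\times\omega_1)$ and the promises generated by
\[
\{(y,\gamma)\in\mcl Y:y\subseteq z,\ \gamma<\delta\}.
\]
Restriction commutes with $\wedge$, and $x\res(z\cup z',\delta)=x\res(z,\delta)\wedge x\res(z',\delta)$. Moreover, if $(y,\gamma)\in\mcl Y$ and $\gamma<\delta$, then
\begin{equation}\label{eq:res}
x\res(y,\delta)=x\res(y,\gamma)\wedge(y,\gamma).
\end{equation}
We say that $x$ \emph{keeps} the promise $(y,\delta)$ if $x\res(y,\delta)\in W_\delta$. By these identities, a pattern that keeps a generating set of its promises keeps all of them.

\begin{definition}
A \emph{system} on $X$ is a set $\mcl L$ of promises $(y,\delta)$ with $\emptyset\neq y\subseteq X$ such that, for each $\delta$, the family $\{y:(y,\delta)\in\mcl L\}$ is closed under finite unions and under nonempty subsets in $V$. Let $\mbb K=\mbb K(X,\mcl L)$ be the poset of patterns on $X$ that keep all their promises, and whose promises are generated by countably many members of $\mcl L$. Put
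\[
\mbb K_{z,\delta}=\{x\in\mbb K\cap W_\delta:x=x\res(z,\delta)\}.
\]
The system is \emph{admissible} if, for each $(y,\delta)\in\mcl L$, club many countable subsets of $\mbb K_{y,\delta}$ belong to $W_\delta$.
\end{definition}

For disjoint $y,y'$, restriction gives $\mbb K_{y\cup y',\delta}\cong\mbb K_{y,\delta}\times\mbb K_{y',\delta}$. So the admissibility requirement holds for $(y\cup y',\delta)$ if and only if it holds for both $(y,\delta)$ and $(y',\delta)$.

For $z\in\mcl P(X)\cap V$, call $(z,\delta)$ a \emph{cell} if $(z,\delta)\in\mcl L$, or $\delta=\kappa$, or $z=\emptyset$.

\begin{lemma}\label{lem:cells}
Let $(z_i,\delta_i)$ be finitely many cells such that the $z_i$ partition $X$. Then $x\mapsto\langle x\res(z_i,\delta_i)\rangle_i$ is an isomorphism from the set of $x\in\mbb K$ that contain every promise $(z_i,\delta_i)$ with $\delta_i<\kappa$ onto $\prod_i\mbb K_{z_i,\delta_i}$.
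\end{lemma}

\begin{proof}
By \eqref{eq:res}, such an $x$ is the meet of its restrictions and these promises. Conversely, given $x_i\in\mbb K_{z_i,\delta_i}$, form this meet $x$. Then $x\res(z_i,\delta_i)=x_i$. Hence $x$ keeps the promises $(z_i,\delta_i)$, and it keeps the generators of $x_i$, whose levels are below $\delta_i$. So $x\in\mbb K$.
\end{proof}

\begin{lemma}\label{lem:K}
In any extension of $W_\kappa$ with no new countable sequences, if $\mcl L$ is an admissible system on $X$, then $\mbb K(X,\mcl L)$ is strongly proper and adds no countable sequences.
\end{lemma}

\begin{proof}
Let $N\prec H_\chi$ be countable, let $x^0\in N\cap\mbb K$, and let $E_k$ $(k<\omega)$ be dense in $N\cap\mbb K$. It suffices to find $x\leq x^0$ that lies below a member of each $E_k$. We build $x$ from a single real of $V$, in such a way that $W_\delta$ can follow the construction inside any cell of level $\delta$.

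A \emph{state} is a triple $(z,\delta,x)\in N$, where $(z,\delta)$ is a cell and $x\in\mbb K_{z,\delta}$. A \emph{move} from this state is a pair $(x',(y,\gamma))\in N$ such that $x'\leq x$ in $\mbb K_{z,\delta}$, and $(y,\gamma)$ is either $(\emptyset,0)$ or a promise of $x'$ that belongs to $\mcl L$ and has $\gamma<\delta$. The move produces the two states
\[
\bigl(y,\gamma,x'\res(y,\gamma)\bigr)\quad\text{and}\quad\bigl(z\setminus y,\delta,x'\res(z\setminus y,\delta)\bigr).
\]

For each state $(z,\delta,x)$ we have $N\cap\mbb K_{z,\delta}\in W_\delta$. This is admissibility if $\delta<\kappa$, and is automatic if $\delta=\kappa$. The promises $(y,\gamma)\in N\cap\mcl L$ with $y\subseteq z$ and $\gamma<\delta$ are exactly the nonempty promises that occur as elements of $N\cap\mbb K_{z,\delta}$. Hence $W_\delta$ can compute, uniformly, the moves from this state and from all states reachable from it.

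Fix in $V$ a well-ordering of a sufficiently large set of names. Enumerate the moves from a state $(z,\delta,x)$ in length $\omega$, with repetitions allowed, using the enumeration in $W_\delta$ with the least name. Then $W_\delta$ also computes the enumerations attached to all states reachable from $(z,\delta,x)$.

Each $r:2^{<\omega}\to\omega$ now determines states $(z_\sigma,\delta_\sigma,x_\sigma)$ for $\sigma\in2^{<\omega}$. Start with $(X,\kappa,x^0)$. At $\sigma$, make the $r(\sigma)$-th move, whose first component we call $x'_\sigma$, and place the two resulting states at the successors of $\sigma$. For each $m$, the sets $z_\sigma$ with $|\sigma|=m$ partition $X$. So by Lemma~\ref{lem:cells}, the $x_\sigma$ with $|\sigma|=m$ determine a condition $x^m\in N\cap\mbb K$. The condition $x^{m+1}$ is the one determined by the $x'_\sigma$ with $|\sigma|=m$; in particular $x^{m+1}\leq x^m$.

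Given $r\res2^{<m}$, we can choose $r\res2^m$ so as to accomplish either of the following tasks.
\begin{enumerate}[label=(\alph*)]
\item Make $x^{m+1}\in E_k$. For this, take $w\leq x^m$ in $E_k$ and let $x'_\sigma=w\res(z_\sigma,\delta_\sigma)$.
\item For a given $(y,\gamma)\in N\cap\mcl L$, ensure that if it is a promise of $x^m$, then $y$ is covered by the cells of stage $m+1$ that have level at most $\gamma$. For this, use the promise $(y\cap z_\sigma,\gamma)$ whenever $\delta_\sigma>\gamma$ and $y\cap z_\sigma\neq\emptyset$.
\end{enumerate}
So comeagre many $r$ accomplish each of these countably many tasks infinitely often. By Lemma~\ref{lem:W}(2), there is such an $r$ in $V$. Let $x=\bigwedge_mx^m$.

By (b), the promises of $x$ are generated by the cells $(z_\sigma,\delta_\sigma)$ with $\delta_\sigma<\kappa$. For each of these,
\[
x\res(z_\sigma,\delta_\sigma)=\bigwedge_{\sigma'\supseteq\sigma}x'_{\sigma'},
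\]
and this is computed in $W_{\delta_\sigma}$ from $r$. Thus $x\in\mbb K$, and by (a) it is as required.
\end{proof}

The system itself will be added generically.

\begin{definition}
Let $J\in V$ be a set of ordinals. The poset $\mbb L(J)$ consists of the triples $a=(X,\eta,\mcl L)$, where $X\in[J]^{<\kappa}\cap V$, $\eta<\kappa$, and $\mcl L$ is an admissible system on $X$ with all levels below $\eta$. We let $(X',\eta',\mcl L')\leq(X,\eta,\mcl L)$ if $X\subseteq X'$, $\eta\leq\eta'$, and
\[
\mcl L=\{(y,\delta)\in\mcl L':y\subseteq X,\ \delta<\eta\}.
\]
The poset $\mbb S(J)$ consists of the pairs $(a,x)$ with $a=(X,\eta,\mcl L)\in\mbb L(J)$ and $x\in\mbb K(X,\mcl L)$, ordered coordinatewise.
\end{definition}

The system in a condition has size at most $\omega_1$. So these posets are the same in all $\omega_2$-closed extensions of $W_\kappa$.

\begin{lemma}\label{lem:S}
\leavevmode
\begin{enumerate}
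\item $\mbb L(J)$ is $\omega_2$-directed closed, and $\mbb S(J)\sim\mbb L(J)*\mbb K(J,\dot{\mcl L})$, where $\dot{\mcl L}$ names the union of the generic systems.
\item $\mbb S(J)$ is strongly proper, adds no countable sequences, and adds distinct subsets of $\omega_1$ indexed by $J$.
\item If $J_0,J_1\in V$ are disjoint, then $\mbb S(J_0\cup J_1)\sim\mbb S(J_0)\times\mbb S(J_1)$.
\item If $|X|\leq\omega_1$, then $|\mbb S(X)|=\omega_2$. Two conditions with the same $\eta$ that agree on the intersection of their sets $X$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
For a lower bound of a directed set of size $\omega_1$, take the union of the systems, the supremum of the $\eta$'s, and a set in $[J]^{<\kappa}\cap V$ covering the $X$'s. Admissibility persists because $\mbb K_{y,\delta}$ depends only on the promises inside $y$ of level below $\delta$. This gives (1).

Clause (2) follows from Lemma~\ref{lem:K} and Fact~\ref{fact:it}. The subsets are the rows of the generic function. They are distinct because adding finitely many values to $p$ breaks no promise.

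For (3), restriction is an isomorphism onto the dense set of pairs with equal $\eta$. Clause (4) follows from $2^{\omega_1}=\omega_2$ and this isomorphism.
\end{proof}

\begin{lemma}\label{lem:IC}
Let $J\neq\emptyset$, let $N\prec H_\chi$ be internally club, and put $X=N\cap J$ and $\delta=N\cap\kappa$. Let $g\subseteq N\cap\mbb L(J)$ be a filter meeting all dense sets in $N$, and let
\[
\mbb K_g=\{x\in N:(a,x)\in\mbb S(J)\text{ for some }a\in g\}.
\]
Then $g$ has a lower bound $a^*$ whose system contains $(X,\delta)$ and satisfies $\mbb K_{X,\delta}=\mbb K_g$. Hence, for $x\in\mbb K_g$, the condition $(a^*,x\wedge(X,\delta))$ forces that the $\mbb K(J,\dot{\mcl L})$-generic filter induces a generic filter on $\mbb K_g$.
\end{lemma}

\begin{proof}
We have $X\in V$ by \ref{W2} and Lemma~\ref{lem:approx}. Let $a^*=(X,\delta+1,\mcl L^*)$, where $\mcl L^*$ consists of the promises occurring in $g$ together with all $(y,\delta)$ for nonempty $y\in\mcl P(X)\cap V$.

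For a countable $b\in N$, the conditions that cover $b\cap J$ and lie below or are incompatible with each member of $b\cap\mbb L(J)$ form a dense set in $N$. So $g$ is countably directed, and each countable subset of $X$ is covered by a member of $g$.

By Lemma~\ref{lem:W}(4), $\mbb K_g\subseteq\mbb K_{X,\delta}$. Conversely, let $x=(p,\mcl Y)\in\mbb K_{X,\delta}$. Then $p$ and a generating set for $\mcl Y$ are contained in a countable $b\in N\cap V$. The sets $p$ and $\mcl Y\cap b$ are in $W_\delta$, hence in $N$. So $x\in N$, and $x\in\mbb K_g$ by the previous paragraph.

It remains to check admissibility for $(X,\delta)$. If $b\in N$ is countable, then there is a single $a\in g$ such that $b\cap\mbb K_g=\{x\in b:(a,x)\in\mbb S(J)\}$. This set is in $N$, and is coded there by a countable subset of $V$. So it is in $W_\delta$. Since $N$ is internally club, this suffices. The last assertion follows from Lemma~\ref{lem:cells}.
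\end{proof}

\begin{lemma}\label{lem:local}
Each $\omega_1$-sequence of ordinals added by $\mbb S(J)$ has, below some condition in the generic filter, a name over a poset $\mbb K_g$ of size $\omega_1$ on which a generic filter is induced. In particular, $\mbb S(J)$ preserves $\omega_2$.
\end{lemma}

\begin{proof}
Given a name and a condition $(a,x)$, take a continuous chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable models containing them, with $\langle N_\zeta:\zeta\leq\xi\rangle\in N_{\xi+1}$. Its union $N$ is internally club. Let $a_\xi$ be the least condition below $a$ and the earlier $a_\zeta$ that lies in all dense open subsets of $\mbb L(J)$ belonging to $N_\xi$. Each $a_\xi$ is in $N$. Apply Lemma~\ref{lem:IC} to the filter $g$ that they generate. Every dense subset of $\mbb S(J)$ in $N$ induces a dense subset of $\mbb K_g$, so the generic on $\mbb K_g$ evaluates the name.
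\end{proof}

\section{Preserving non-special trees}\label{sec:pres}

We return to both values of $\cont$. If $\cont=\omega_1$, we let $\mbb S(J)$ be trivial. Fix $\lambda=\lambda_\alpha\geq\cont$, and let $U$ be a $\lambda$-closed extension of $V[G_\beta]$ for some $\beta>\alpha$. Then \ref{W1} and \ref{W2} hold in $U$ below $\lambda$. A \emph{standard product} is a forcing in $U$ of the form
\[
\mbb S(J)\times\prod_{\cont\leq\nu<\lambda}\Add(\nu,I_\nu),
\]
where $\nu$ ranges over regular cardinals, the $I_\nu$ are sets of ordinals, and the product has Easton support.

\begin{theorem}\label{thm:pres}
In $U$, let $\mbb A$ and $\mbb B$ be standard products, and let $\mbb R$ be $\lambda$-directed closed. Then $\mbb Q=\mbb B\times\mbb R$ does not specialize any non-special tree of height $\lambda$ in $U^{\mbb A}$.
\end{theorem}

For regular $\nu\in[\cont,\lambda)$, the part of $\mbb A\times\mbb Q$ consisting of the $\mbb S$-factors and the Cohen factors up to $\nu$ is $\nu^+$-c.c. This follows from \ref{W1}, Lemma~\ref{lem:S}(4) and the $\Delta$-system lemma. The remaining part is $\nu^+$-closed. For $\nu=\omega_1<\cont$, we can force with the closed factors first and then apply Lemma~\ref{lem:local}, since two copies of $\mbb S$ combine into one. Hence $\mbb A\times\mbb Q$ preserves \ref{W2} for $\nu<\lambda$, and it preserves cofinalities up to $\lambda$. It adds no countable sequences. Note also that Lemma~\ref{lem:approx} applies in $U^{\mbb A}$, by Fact~\ref{fact:it}.

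The next lemma replaces the closure of $\mbb Q$.

\begin{lemma}\label{lem:master}
In $U^{\mbb A}$, let $N\prec H_\chi$ have size $\rho<\lambda$, and let $\tau=\cf\rho$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item $\rho\subseteq N$, and either $\rho\in N$ or $N\cap\lambda=\rho$;
\item each subset of $N$ of size less than $\tau$ is contained in an element of $N$ of size at most $\rho$;
\item if $\rho=\omega_1<\cont$, then $N$ is internally club.
\end{enumerate}
Then for every $x\in N\cap\mbb Q$ and all dense sets $E_i\subseteq N\cap\mbb Q$ $(i<\tau)$, there is $q\leq x$ below which each $E_i$ is predense.
\end{lemma}

\begin{proof}
\emph{Case 1: $\tau=\omega$.} The forcing $\mbb Q$ is strongly proper in $U^{\mbb A}$, and a function in $N$ witnesses this. Let $N'$ be a countable elementary submodel of a larger $H_{\chi'}$ containing this function, $N$, $x$ and the $E_i$. Apply strong properness to $N'\cap N\cap\mbb Q$ and the sets $E_i\cap N'$.

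\medskip
From now on $\tau>\omega$. Elements of $N$ of size at most $\rho$ are subsets of $N$. If $\rho$ is singular, the covering set in (b) can be taken of size less than $\rho$, by passing to an initial segment of an enumeration. So by \ref{W2}, each set of fewer than $\tau$ ordinals from $N$ is contained in some $b\in N\cap V_0$ of size at most $\rho$. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item By Lemma~\ref{lem:approx}, $N\cap\mathrm{Ord}\in V$. Hence $N\cap Z\in U$ for every $Z\in N\cap U$.
\item For $Z\in N\cap U$, every sequence in $U$ of fewer than $\tau$ elements of $N\cap Z$ belongs to $N$. Indeed, we may assume that $Z$ is an ordinal. For $b$ as above and $\eta<\tau$, the set $({}^\eta b)^U\in N$ has size at most $\rho$ by \ref{W1}.
\end{enumerate}

\emph{Case 2: $\tau\geq\cont$.} Split $\mbb A=\mbb A^0\times\mbb A^1$ and $\mbb Q=\mbb Q^0\times\mbb Q^1$ at $\tau$, so that $\mbb A^1$ and $\mbb Q^1$ are the $\tau^+$-closed parts. Then
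\[
N\cap\mbb Q=(N\cap\mbb Q^0)\times Y,\quad\text{where }Y=N\cap\mbb Q^1.
\]
This is clear if $\tau\in N$. Otherwise $\tau=N\cap\lambda$ and $\lambda$ is a limit cardinal, and the conditions of $N\cap\mbb B$ use only factors below $\tau$.

By (i), (ii) and Lemma~\ref{lem:S}(4), $N\cap\mbb Q^0$ is the restriction of $\mbb Q^0$ to the coordinates in $N$. It is therefore a factor of $\mbb Q^0$ in $U$. Also, $Y$ belongs to $U$ and is $\tau$-closed there.

Work in $U_1=U^{\mbb A^1}$. Choose $\mbb A^0$-names $\dot E_i$ for the $E_i$ that are forced to be dense in the poset $N\cap\mbb Q\in U$. Let $\mbb C=\mbb A^0\times(N\cap\mbb Q^0)$. The sets
\[
E_i^*=\{((a,b),y)\in\mbb C\times Y:a\Vdash(b,y)\in\dot E_i\}
\]
are dense in $\mbb C\times Y$. Take in $U_1$ a model $N'\supseteq\tau+1$ of size $\tau$ that contains these objects and $x$, and is closed under sequences of length less than $\tau$. As above, $N'\cap\mbb C$ is a factor of $\mbb C$.

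Enumerate $(N'\cap\mbb C)\times\tau$ as $\langle(c_\xi,i_\xi):\xi<\tau\rangle$. Starting with the $\mbb Q^1$-part of $x$, build a descending sequence $\langle y_\xi:\xi<\tau\rangle$ in $N'\cap Y$, together with conditions $c'_\xi\leq c_\xi$ in $N'\cap\mbb C$, such that $(c'_\xi,y_{\xi+1})\in E^*_{i_\xi}$. For each $i$, the set $\{c'_\xi:i_\xi=i\}$ is dense in $N'\cap\mbb C$, hence predense in $\mbb C$.

The sequence $\langle y_\xi\rangle$ lies in $U$, so it has a lower bound $y$ in $\mbb Q^1$. Let $q$ be $x$ with its $\mbb Q^1$-part replaced by $y$. Any $\mbb Q$-generic over $U^{\mbb A}$ containing $q$, together with the $\mbb A^0$-generic, yields a $\mbb C$-generic over $U_1$. So it meets every $E_i$.

\medskip
\emph{Case 3: $\tau=\omega_1<\cont$.} We may assume that $N$ is internally club. Indeed, if $\rho>\omega_1$, then $\rho^\omega=\rho$, so $N$ is closed under countable sequences by (b). Intersect $N$ with an internally club elementary submodel of a larger $H_{\chi'}$ containing $N$, $x$, the $E_i$ and the parameters. The intersection is internally club, and the traces of the $E_i$ on it are dense.

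Write $\mbb Q$ as $\mbb Q^1*\mbb K(J,\dot{\mcl L})$, where $\mbb Q^1$ is the product of $\mbb L(J)$, the Cohen factors and $\mbb R$. Then $\mbb Q^1$ is $\omega_2$-directed closed in $U$. We may assume $J\neq\emptyset$. For a large regular $\theta\in N$, the model $\bar N=N\cap H^U_\theta$ belongs to $U$ by (i). It is internally club in $U$, because $\mbb A$ is proper and adds no countable sequences. Let $Y=\bar N\cap\mbb Q^1$.

We claim that $Y$ is strongly proper in $U$. Club many countable $Y_0\subseteq Y$ belong to $\bar N$. Fix one, an enumeration of it in $\bar N$, and a starting condition in $Y_0$. A real $r\in{}^\omega\omega$ determines a descending sequence: at step $k$, pass to the $r(k)$-th element of $Y_0$ if it extends the current condition. For comeagre many $r$, this sequence meets countably many given dense subsets of $Y_0$. By Lemma~\ref{lem:W}(2) we may take $r\in V$. Since $V$ has only $\omega_1$ reals, $r\in\bar N$. So the sequence is in $\bar N$ and has a lower bound in $Y$, which proves the claim.

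Next we claim that any $\omega_1$ dense subsets $D_\xi$ of $Y$ in $U^{\mbb A}$ are met by a filter in $U$, below any given condition. By Lemma~\ref{lem:local}, they have names $\dot D_\xi$ over a poset $\mbb C$ of size $\omega_1$, and we may assume these are forced to be dense. The poset and the sequence of names lie in $U$, since the Cohen factors of $\mbb A$ are $\omega_2$-closed. By Lemma~\ref{lem:W}(3), some filter in $U$ meets each of the dense sets
\[
\{y\in Y:\exists c'\leq c\ \ c'\Vdash y\in\dot D_\xi\}\qquad(c\in\mbb C,\ \xi<\omega_1).
\]
By genericity, this filter meets each $D_\xi$.

Write $x=(y_0,w_0)$. For $i<\omega_1$ and each pattern $w\in\bar N$, let $D_{i,w}$ be the set of $y\in Y$ such that either $(y',w)\notin\mbb Q$ for all $y'\leq y$, or $(y,w')\in E_i$ for some $w'\leq w$. These sets are dense in $Y$. Choose a filter $g'\in U$ on $Y$ that contains $y_0$ and meets all of them, as well as all dense subsets of $\mbb Q^1$ in $\bar N$.

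Apply Lemma~\ref{lem:IC} to $\bar N$ and the projection $g$ of $g'$ to $\mbb L(J)$, obtaining $a^*$ and $(X,\delta)$. By directed closure, $g'$ has a lower bound $y^*$ whose $\mbb L(J)$-coordinate is $a^*$. For each $i$, the set $\{w:\exists y\in g'\ (y,w)\in E_i\}$ is dense in $\mbb K_g=\mbb K_{X,\delta}$. So by Lemma~\ref{lem:cells}, $q=(y^*,w_0\wedge(X,\delta))$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Work in $U^{\mbb A}$. Suppose that $T$ is non-special and that $x_0\in\mbb Q$ forces it to be special. In the extension, colour each non-minimal node by an ordinal coding the height of its image under the specializing map and the index of its antichain in the fibre. Since $\lambda$ remains regular, we obtain names $\dot c,\dot b$ for maps $T\to\lambda$ with the following properties. The map $\dot c$ is injective on chains, $\dot b$ is non-decreasing along branches, and $x_0$ forces that each non-minimal $u$ has $\dot c(u)<\dot b(s)$ for some $s<_Tu$.

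Fix a large $\chi'$. Take $t,\delta,N$ from Lemma~\ref{lem:node}, with these objects and the structure $H_{\chi'}$ in $N$. Put $\rho=|\delta|$ and $\tau=\cf\rho=\cf\delta$.

Hypotheses (a) and (b) of Lemma~\ref{lem:master} are immediate. For (c), suppose that $\rho=\omega_1<\cont$, so that $\lambda=\omega_2$. By Lemma~\ref{lem:W}(1) and (4), there is a surjection $e:\omega_1\to\delta$ whose proper initial segments are in $N$. For $\gamma<\delta$, let $e_\gamma$ be the least $\omega_1$-enumeration of the $\gamma$-th term of the sequence in Lemma~\ref{lem:node}(1). The sets $\{e_{e(i)}(k):i,k<\xi\}$, for $\xi<\omega_1$, belong to $N$ and form a continuous chain with union $N$. So (c) holds.

Since $\delta$ is covered by $\tau$ sets in $N$ of size less than $\rho$, which can be taken to be singletons if $\rho$ is regular, fix such a cover. For each of its members $Z$, we claim that
\[
E_Z=\{x\in N\cap\mbb Q:x\Vdash\dot c(t)\notin Z\}
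\]
is dense in $N\cap\mbb Q$. Granting this, apply Lemma~\ref{lem:master} to the sets $E_Z$ and to the sets of conditions in $N$ deciding $\dot b(s)$, for $\tau$ nodes $s$ cofinal below $t$. The values decided are in $N\cap\lambda=\delta$. So we get $q\leq x_0$ forcing both $\dot c(t)<\delta$ and $\dot c(t)\geq\delta$, a contradiction.

For regular $\rho$, the claim is Lemma~\ref{lem:dense}. Suppose that $\rho$ is singular. Fix $Z$, a condition $x\in N\cap\mbb Q$, and a regular $\nu\geq\cont$ with $|Z|<\nu<\rho$. For an arbitrary $u\in T$, define models $M_\xi$ and nodes $u_\xi\leq_Tu$ by recursion on $\xi<\nu$, for as long as possible.
\begin{itemize}
\item $M_\xi$ is the Skolem hull in $H_{\chi'}$ of $\nu+1$, the parameters, $x$, $Z$, and the sets $M_\eta$ and nodes $u_\eta$ for $\eta<\xi$.
\item $u_\xi$ is the least $v\leq_Tu$ with the following property. Each $y\leq x$ in $M_\xi\cap\mbb Q$ has an extension forcing $\dot c(s)\in Z$ for some $s\leq_Tv$ that lies strictly above all $u_\eta$ with $\eta<\xi$.
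\end{itemize}

The recursion stops before $\nu$. Otherwise $M=\bigcup_{\xi<\nu}M_\xi$ satisfies the hypotheses of Lemma~\ref{lem:master}, with $\nu$ in the roles of $\rho$ and $\tau$. For each $\eta<\nu$, consider the conditions in $M$ that force $\dot c(s)\in Z$ for some $s$ such that $u_\eta<_Ts\leq_Tu_\xi$ for some $\xi<\nu$. By elementarity, they are dense below $x$ in $M\cap\mbb Q$. So some $q\leq x$ forces that $\nu$ nodes of one chain have colours in $Z$. This is impossible, since $\nu>|Z|$ remains regular.

Now let $u=t$, and let $\xi<\nu$ be least such that $u_\xi$ is undefined. The set of nodes for which the first $\xi$ steps can be carried out belongs to $N$ and contains $t$. So it contains some $s<_Tt$. The first $\xi$ steps for $s$ and for $t$ are the same. Hence $M_\xi\in N$, and therefore $M_\xi\subseteq N$; moreover, $t$ lies strictly above all $u_\eta$ with $\eta<\xi$. Since $t$ does not qualify as $u_\xi$, some $y\leq x$ in $M_\xi$ has no extension forcing $\dot c(t)\in Z$. Then $y\in E_Z$, which proves the claim.
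\end{proof}

\section{Global Rado's Conjecture}\label{sec:main}

The Main Theorem follows from the next statement.

\begin{theorem}
In $W$, let $F$ be an Easton function with $F(\omega)=\cont$, and let
\[
\mbb E=\mbb S(F(\omega_1))\times\prod_{\nu\geq\cont}\Add(\nu,F(\nu)),
\]
where the product is the Easton product over the regular cardinals. Then $\mbb E$ preserves cofinalities, forces $2^\nu=F(\nu)$ for all regular $\nu$, and forces $\rc(\lambda)$ for all regular uncountable $\lambda$.
\end{theorem}

\begin{proof}
For regular $\nu\geq\cont$, the forcing $\mbb E$ is the product of a $\nu^+$-c.c.\ poset of size $F(\nu)$ and a $\nu^+$-closed one. It adds no countable sequences. If $\cont=\omega_2$, then by Lemmas~\ref{lem:S} and~\ref{lem:local} it preserves $\omega_2$ and forces
\[
F(\omega_1)\leq2^{\omega_1}\leq\bigl(|\mbb S(F(\omega_1))|^{\omega_1}\bigr)^W=F(\omega_1).
\]
So Easton's argument \cite{Easton} gives the first two assertions.

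Let $\lambda=\lambda_\alpha$ and $\kappa=\kappa_\alpha$. Let $T$ be a non-special tree of height $\lambda$ in the final model, whose underlying set is an ordinal. For sufficiently large $\zeta>\lambda$ and $\beta>\alpha$, the extension $V^*$ of $V[G_\beta]$ by the part of $\mbb E$ below $\zeta$ contains $T$ and all $\lambda$-sequences of ordinals of the final model. So it suffices to find the subtree in $V^*$.

Take $\theta$ large with $\theta^{<\lambda}=\theta$, and let $j:V\to M$ witness the $\theta$-supercompactness of $\kappa$. We will lift $j$ generically to $j:V^*\to M^*$ so that $j[T]$ is non-special in $M^*$. This is enough. Indeed, $j[T]\in M^*$ is a downward closed subtree of $j(T)$, since $j$ has critical point above $\lambda$. It has height $\lambda$ and size less than $j(\kappa)=(\lambda^+)^{M^*}$. By elementarity, $T$ then has a non-special subtree of size and height $\lambda$.

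\medskip
\emph{Case 1: $\lambda\geq\cont$.} Write $V^*=V[G_{\alpha+1}][H][C][A]$. Here $H$ is generic for the $\kappa$-directed closed forcing $\mbb D$ consisting of the rest of $\mbb P_\beta$ followed by the Cohen factors above $\lambda$. The filter $C$ is generic for $\Add(\lambda,F(\lambda))$, and $A$ is generic for a standard product $\mbb A$.

We first lift $j$ through $H$, as in \cite{EM}. Since $|\mbb P_\alpha|<\kappa$, it lifts to $V[G_\alpha]$. By McAloon's Lemma, in $M[G_{\alpha+1}]$ we have
\[
\Col(\lambda,[\kappa,j(\kappa)))\sim\mbb D\times\Col(\lambda,[\kappa,j(\kappa))).
\]
So forcing with this collapse over $V[G_{\alpha+1}][H]$ gives a lift $j:V[G_{\alpha+1}]\to M'$ with $H\in M'$, where $M'$ is closed under sequences of length less than $\lambda$. The directed set $j[H]\in M'$ has a lower bound in $j(\mbb D)$. Forcing below it gives $j:V[G_{\alpha+1}][H]\to M''$. The two-step forcing $\mbb R_0$ just described is $\lambda$-directed closed in $V[G_{\alpha+1}][H]$.

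The models $M''$ and $V[G_{\alpha+1}][H]$ have the same sequences of ordinals of length less than $\lambda$, and $M$ and $V$ have the same sets of fewer than $\kappa_0$ ordinals. Hence $j(\mbb A\times\Add(\lambda,F(\lambda)))$ is the true product of the same form, with index sets $j(F(\nu))$. Split each index set into $j[F(\nu)]\in V$ and its complement. By Lemma~\ref{lem:S}(3),
\[
j\bigl(\mbb A\times\Add(\lambda,F(\lambda))\bigr)\sim\bigl(\mbb A\times\Add(\lambda,F(\lambda))\bigr)\times\mbb B\times\Add(\lambda,I)
\]
for a standard product $\mbb B$ and a set $I$, and $j$ acts as the inclusion of the first factor.

Put $U=V[G_{\alpha+1}][H][C]$ and $\mbb R=\mbb R_0\times\Add(\lambda,I)$. Then $\mbb R$ is $\lambda$-directed closed in $U$. Forcing with $\mbb B\times\mbb R$ over $V^*=U[A]$ produces a lift $j:V^*\to M^*$. By Theorem~\ref{thm:pres}, $T\cong j[T]$ is non-special in this extension. So $j[T]$ is non-special in its inner model $M^*$.

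\medskip
\emph{Case 2: $\lambda=\omega_1$ and $\cont=\omega_2$.} Let $G$ be the $\mbb Q_0$-generic and let $\mu=F(\omega_1)$. Write $V^*=V[G][H][h]$. Here $H$ is generic for an $\omega_2$-directed closed forcing $\mbb D=\mbb D'\times\mbb L(\mu)$, which adds the system $\mcl L$, and $h$ is generic for $\mbb K=\mbb K(\mu,\mcl L)$. Fix a large $\chi$ and take $\theta\geq|H_\chi^{V[G]}|$. Using the Laver function, choose $j$ so that
\[
j(\mbb Q_0)\sim\mbb Q_0*\Col(\omega_1,\theta)*\dot{\mbb T},
\]
where the tail $\dot{\mbb T}$ is forced to be strongly proper by Fact~\ref{fact:it}.

By McAloon's Lemma, forcing with $\Col(\omega_1,\theta)$ over $V^*$ gives a $\Col(\omega_1,\theta)$-generic $K$ over $V[G]$ such that $H\in M[G][K]$ and $h$ is generic over $V[G][K]$. By Lemma~\ref{lem:K}, the models $M[G][K]$ and $V[G][K][h]$ have the same countable sequences of ordinals. So $\mbb T$ is strongly proper in $V[G][K][h]$. Force with it there, obtaining a lift $j:V[G]\to M[G^*]$. By the product lemma, $h$ is generic over $M[G^*]$. By Lemma~\ref{lem:dense}, neither step specializes $T$. So $T$ is a non-special tree of $M[G^*][h]$.

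In $M[G^*]$, the model $N=j[H_\chi^{V[G]}]$ is internally club. To see this, take a filtration of $H_\chi^{V[G]}$ in $M[G][K]$. It consists of countable sets $b\in V[G]$, and for these $j[b]=j(b)\in N$. Apply Lemma~\ref{lem:IC} in $M[G^*]$ to $N$ and the image of the $\mbb L(\mu)$-generic. We get a lower bound $a^*$ of this image, whose system contains $(j[\mu],\kappa)$ and satisfies
\[
\mbb K_{j[\mu],\kappa}=j[\mbb K].
\]
Together with a lower bound for the image of the $\mbb D'$-generic, $a^*$ gives a lower bound $m\in j(\mbb D)$ of $j[H]$.

By Lemmas~\ref{lem:cells} and~\ref{lem:K}, applied in $M[G^*]$ to the system of $a^*$, the filter $h$ adds no countable sequences to $M[G^*]$. So $j(\mbb D)$ is $\omega_1$-closed in $M[G^*][h]$. Force with it below $m$, obtaining $H^*$ and a lift $j:V[G][H]\to M[G^*][H^*]$. The tree $T$ is still non-special in $M[G^*][H^*][h]$.

Finally, by Lemma~\ref{lem:cells}, the poset $j(\mbb K)$ below the promise $(j[\mu],\kappa)$ is isomorphic to $j[\mbb K]\times\mbb K'$. Here $\mbb K'$ is the poset given by the restriction of $j(\mcl L)$ to $j(\mu)\setminus j[\mu]$. By Lemma~\ref{lem:K}, $\mbb K'$ is strongly proper in $M[G^*][H^*][h]$. Forcing with it extends $j[h]$ to a $j(\mbb K)$-generic $h^*$, so $j$ lifts to
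\[
j:V^*\to M^*=M[G^*][H^*][h^*].
\]
By Lemma~\ref{lem:dense}, $T$ is non-special in $M^*$, and hence so is its copy $j[T]$.
\end{proof}

\end{document}
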